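# Logarithmic formality by a change of variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Alekseev, Rossi, Torossian and Willwacher that Kontsevich's logarithmic weights converge and define a globalizable stable formality morphism. We substitute $x_j+iy_j\mapsto x_j+w_jy_j$, with generic constants $w_j$ in the upper half-plane. This changes no weight, but makes the poles of the integrand transverse to the boundary of the configuration space. Convergence then reduces to the local integrability of $1/|t|$ on $\mathbb C$, and the $L_\infty$-relations reduce to the Cauchy–Pompeiu formula. No regularization and no vanishing lemma are needed.

## 1. The theorem

Let $\mathbb H$ be the upper half-plane, and let $2n+m\ge2$. Consider *aerial* points $z_1,\dots,z_n\in\mathbb H$, not necessarily distinct, and real *ground* points $z_{n+1}<\dots<z_{n+m}$. Write $z_j=x_j+iy_j$. Let $X_{n,m}$ be the space of such tuples modulo positive dilations and real translations. It has dimension $N=2n+m-2$. The configuration space $C_{n,m}\subset X_{n,m}$ is the open subset of full measure where all points are distinct.

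We use the orientations of [AMM, §I.1]. For $n\ge1$, fixing any aerial point at $i$ identifies $X_{n,m}$ with an open subset of $\mathbb C^{n-1}\times\mathbb R^m$, with its standard orientation.

An *admissible graph* $\Gamma$ has vertices $1,\dots,n+m$ and an ordered set $E$ of distinct edges $(j,k)$, where $j$ is aerial and $k\ne j$. Opposite edges $(j,k)$ and $(k,j)$ are allowed. Put
$$
f_{jk}=\frac{z_j-z_k}{\bar z_j-z_k},\qquad
\omega_{jk}=\frac{d\log f_{jk}}{2\pi i},\qquad
\Omega_\Gamma=\bigwedge_{e\in E}\omega_e,\qquad
\varpi_\Gamma=\int_{C_{n,m}}\Omega_\Gamma .
$$
We set $\varpi_\Gamma=0$ if $|E|\ne N$, and also for graphs with a repeated edge.

For polyvector fields $\gamma_1,\dots,\gamma_n$ on $\mathbb R^d$, let $D_\Gamma(\gamma_1,\dots,\gamma_n)$ be Kontsevich's polydifferential operator [K1, §6.3], with the signs of [AMM]. The $\gamma_j$ sit at the aerial vertices and the $m$ arguments at the ground vertices. An edge $(j,k)$ contracts an index of $\gamma_j$ with a derivative acting at $k$. Define
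$$
\mathcal U_n(\gamma_1,\dots,\gamma_n)=\sum_\Gamma\varpi_\Gamma\,D_\Gamma(\gamma_1,\dots,\gamma_n),\tag{1}
$$
with one ordering of the edges chosen for each graph. Coefficients are complex throughout.

**Theorem** ([ARTW, Theorem 4]).

**(a)** *The integrals $\varpi_\Gamma$ converge absolutely.*

**(b)** *They define a stable formality morphism. That is, the $L_\infty$-relations hold graph by graph, and $\mathcal U_1$ is the Hochschild–Kostant–Rosenberg map. In particular, (1) is an $L_\infty$-quasi-isomorphism $T_{\rm poly}\mathbb R^d\to D_{\rm poly}\mathbb R^d$ for every $d$.*

**(c)** *Kontsevich's globalization conditions hold: $\mathcal U_2(\xi_1,\xi_2)=0$ for vector fields $\xi_1,\xi_2$, and $\mathcal U_n(\xi,\gamma_2,\dots,\gamma_n)=0$ for $n\ge2$ and every linear vector field $\xi$.*

By [K1, §7], the morphism therefore globalizes to every smooth manifold.

### Previous work

Kontsevich proved formality for the propagator $d\arg f_{jk}/2\pi$ in [K1], and stated the logarithmic version without proof in [K2, §4.1]. The obstacle is that $\omega_{jk}$ has a pole $dr/r$ along the boundary of the compactified configuration space.

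Alekseev, Rossi, Torossian and Willwacher proved the theorem in [ARTW]. They construct charts indexed by nested families, compatible local torus actions, and an invariant partition of unity. They then prove a regularized Stokes formula, construct counterterms for $\Omega_\Gamma$, and prove a vanishing lemma for collisions of three or more points.

Their method was extended to a family of propagators by Rossi and Willwacher [RW] and by Löffler [L]. Dupont, Panzer and Pym [DPP] developed a general theory of regularized integration which contains the Stokes formula of [ARTW] as a special case. Banks, Panzer and Pym [BPP] expressed the weights through multiple zeta values. All proofs of the theorem known to me use a regularized Stokes formula.

### What is new

The new idea is to move the poles off the boundary faces by a change of variables. After that, an arbitrary partition of unity and the ordinary Stokes theorem suffice. Torus actions, adapted coverings, counterterms and regularized restrictions all disappear. So does the vanishing lemma: on a face where aerial points collide, the new integrand is independent of the shape of the cluster. The Schouten bracket comes instead from ordinary residues in the interior.

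The proof occupies §§3–5. It uses the standard facts in §2, none of which concerns logarithmic forms, together with Sard's theorem. It uses no result of [ARTW] or [DPP], and it does not use Kontsevich's vanishing lemma [K1, §6.6]. Section 6, which is not needed for the theorem, also recovers the smoothness statement [ARTW, Theorem 2].

## 2. Standard facts

We use the following facts from [K1, §§5 and 6.4], with signs from [AMM]. The proof in [ARTW] relies on them as well.

**(K1) Compactification.** The space $C=C_{n,m}$ is the interior of a compact manifold with corners $\overline C$. For $j$ aerial and $k\ne j$, the relative position
$$
\pi_{jk}=\frac{(x_j-x_k,\ y_j,\ y_k)}{\|(x_j-x_k,\ y_j,\ y_k)\|}
$$
extends smoothly to $\overline C$. Indeed, in Kontsevich's corner coordinates the numerator is a monomial in the scale parameters times a smooth nowhere-zero vector.

**(K2) Faces.** The open faces of codimension one are of two types.

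* *Type I.* A set $S$ of at least two aerial points collapses to an aerial point. The face is $C_S\times C_{n-|S|+1,m}$, where $\dim C_S=2|S|-3>0$. Every $\pi_{jk}$ is computed in the second factor, with the points of $S$ placed at the collapsed point.

* *Type II.* A proper subset $S$, consisting of $n'$ aerial and $m'$ consecutive ground points with $2n'+m'\ge2$, collapses to a ground point. The face also records the number $l$ of remaining ground points to its left. It is $C_{n',m'}\times C_{n-n',m-m'+1}$, and its boundary orientation is $(-1)^{lm'+l+m'}$ times the product orientation. If $j,k\in S$, then $\pi_{jk}$ is computed in the first factor. Otherwise it is computed in the second, with the points of $S$ placed at the collapsed point.

**(K3) The $L\_\infty$-relations in terms of graphs.** Let $\varpi$ be any system of weights that is supported on graphs with $|E|=2n+m-2$, alternating in the order of the edges, invariant under relabelling aerial vertices, and equal to $1$ on the graph with $(n,m)=(0,2)$. Then (1) is an $L_\infty$-morphism provided that every admissible graph with $|E|=2n+m-3$ satisfies
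$$
\sum_{\Phi}\epsilon_\Phi\,\varpi_{\Gamma_S}\,\varpi_{\Gamma/S}
=\sum_e(-1)^{\nu(e)-1}\,\varpi_{\Gamma/e}.\tag{Q}
$$

On the left, $\Phi$ runs over the type II faces for which no edge goes from $S$ to its complement. The graph $\Gamma_S$ is the subgraph induced on $S$, and $\Gamma/S$ is obtained by contracting it. The sign $\epsilon_\Phi$ is the orientation sign in (K2) times the sign of the shuffle putting the edges of $\Gamma_S$ first.

On the right, $e$ runs over the edges between aerial vertices whose opposite edge is absent, and $\nu(e)$ is the position of $e$ in $E$.

Fact (K3) is the combinatorial expansion of the $L_\infty$-equation by the Leibniz rule. The left side of (Q) collects the Hochschild differential and the Gerstenhaber bracket. The right side collects the Schouten bracket. In Kontsevich's proof it appears as minus the contribution of the two-point type I faces; see [AMM, Lemme I.2.1 and §VI].

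## 3. Moving the poles

For $w=(w_1,\dots,w_n)\in\mathbb H^n$, define
$$
R_w\colon X_{n,m}\to X_{n,m},\qquad z_j\longmapsto\zeta_j=x_j+w_jy_j ,
$$
leaving the ground points fixed. The substitution commutes with dilations and real translations. On each copy of $\mathbb H$ it is a real-linear bijection of determinant $\operatorname{Im}w_j>0$. So $R_w$ is a well-defined orientation-preserving diffeomorphism.

Put $\Omega^w_\Gamma=R_w^*\Omega_\Gamma$. Since $C$ has full measure in $X_{n,m}$,
$$
\varpi_\Gamma=\int_C\Omega_\Gamma^w\qquad\text{for every }w,\tag{2}
$$
and one integral converges absolutely if and only if the other does.

Let $g_{jk}=f_{jk}\circ R_w$. Writing $\pi_{jk}=(a,b,c)$, we have
$$
g_{jk}=\frac{a+w_jb-w_kc}{a+\bar w_jb-w_kc}.\tag{3}
$$
If $k$ is a ground vertex, then $c=0$ and the terms $w_kc$ are omitted.

The denominator never vanishes. Since $b,c\ge0$, its imaginary part is zero only when $b=c=0$, and then $a=\pm1$. Hence **$g_{jk}$ is smooth on $\overline C\times\mathbb H^n$**. The imaginary part of the numerator shows in the same way that
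$$
g_{jk}=0\quad\Longrightarrow\quad b>0\ \text{ and }\ c>0.\tag{4}
$$
In particular, $g_{jk}$ has zeros only if $k$ is aerial.

A *forest* will mean a set of edges between aerial vertices that contains no cycle when directions are ignored. Two opposite edges count as a cycle.

**Lemma 1.** *For almost every $w$, the following holds. For every forest $F$ and every stratum $\Sigma$ of $\overline C$, including the interior, $0$ is a regular value of $(g_e)_{e\in F}\colon\Sigma\to\mathbb C^F$.*

*Proof.* First let $w$ vary. At a zero of $g_{jk}$, its differential with respect to $w$ is a nonzero multiple of $b\,dw_j-c\,dw_k$, and $b,c\ne0$ by (4).

For the edges of a forest, these complex-linear forms are independent. Indeed, the edges occurring in a nontrivial relation would form a forest with a leaf $j$, and $dw_j$ would occur exactly once in the relation.

Thus $0$ is a regular value of $(g_e)_{e\in F}$ on $\Sigma\times\mathbb H^n$. By the parametric form of Sard's theorem [GP, Ch. 2, §3], it is then a regular value on $\Sigma\times\{w\}$ for almost every $w$. There are only finitely many pairs $(F,\Sigma)$. ∎

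Call $w$ *generic* if it satisfies Lemma 1 and its entries are distinct.

Next we show that only forests of poles occur. This is the classical observation, going back to Arnold [A], that a product of forms $d\log(z_j-z_k)$ around a cycle vanishes.

**Lemma 2.** *Fix $w\in\mathbb H^n$ and $p\in\overline C$, and let $Z=\{e\in E:g_e(p)=0\}$. Near $p$ there are smooth nowhere-zero functions $s_e$, for $e\in Z$, such that, with $t_e=s_eg_e$,*
$$
\Omega^w_\Gamma=\sum_{\text{forests }F\subset Z}\theta_F\wedge\beta_F,\qquad
\theta_F=\bigwedge_{e\in F}\frac{dt_e}{2\pi i\,t_e},\tag{5}
$$
*where the forms $\beta_F$ are smooth.*

*If $w$ is generic, then for each such $F$ the functions $(t_e)_{e\in F}$ are the first coordinates of a chart at $p$ modelled on $\mathbb C^F\times[0,\infty)^q\times\mathbb R^{N-2|F|-q}$.*

*Proof.* For $(j,k)\in Z$, (4) shows that $(x_j-x_k)/y_k=a/c$ and $y_j/y_k=b/c$ are smooth near $p$, and that the latter is positive.

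Choose a root in each connected component of $Z$. If $k$ lies in the component with root $r$, then $y_k/y_r$ is smooth and positive near $p$, being a product of such ratios and their inverses along a path. So for $e=(j,k)$ in this component, the functions
$$
t_e=\frac{\zeta_j-\zeta_k}{y_r},\qquad s_e=\frac{\bar\zeta_j-\zeta_k}{y_r}\tag{6}
$$
are smooth near $p$. Moreover $s_e\ne0$ and $t_e=s_eg_e$.

In $\Omega^w_\Gamma$, substitute $d\log g_e=d\log t_e-d\log s_e$ for $e\in Z$, and expand. All factors other than the $d\log t_e$ are smooth near $p$. Around a cycle in $Z$, (6) gives $\sum\pm t_e=0$, so the corresponding $dt_e$ have zero wedge product. This proves (5).

Now let $w$ be generic, and let $\rho_1,\dots,\rho_q$ be the boundary coordinates vanishing at $p$. At $p$ we have $dt_e=s_e\,dg_e$. By Lemma 1, the $\rho$'s and the real and imaginary parts of the $t_e$, for $e\in F$, have independent differentials at $p$. The inverse function theorem completes them to a chart. ∎

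Fix a generic $w$ until the end of §4. Cover $\overline C$ by finitely many neighbourhoods as in Lemma 2, each small enough to lie in all the charts provided for its centre. Take any smooth partition of unity subordinate to this cover. Then $\Omega^w_\Gamma$ is a finite sum of *elementary forms*
$$
\eta=\theta_F\wedge\beta ,\tag{7}
$$
where $\beta$ is smooth and compactly supported in a chart in which the $t_e$, for $e\in F$, are coordinates.

**Proof of (a).** The coefficients of $\eta$ are bounded by a constant times $\prod_{e\in F}|t_e|^{-1}$. This function is locally integrable on $\mathbb C^F$. Now apply (2). ∎

## 4. The quadratic identities

Let $|E|=N-1$. For aerial vertices $j<k$, let $\Delta_{jk}\subset C$ be the set where $\zeta_j=\zeta_k$ and no other two of the $\zeta$'s coincide.

The map $R_w$ identifies $\Delta_{jk}$ with an open subset of full measure in the diagonal
$$
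\{\zeta_j=\zeta_k\}\cong X_{n-1,m}.
$$
Indeed, $z_j=z_k$ cannot occur on this diagonal because $w_j\ne w_k$, and each of the other excluded coincidences is a proper linear condition. Orient $\Delta_{jk}$ by this identification. The orientation of $C$ is then the complex orientation of the normal coordinate $g_{jk}$ followed by that of $\Delta_{jk}$, as one sees by fixing $\zeta_k=i$. By Lemma 1, $\Delta_{jk}$ also has full measure in the submanifold $\{g_{jk}=0\}\subset\overline C$.

Near a point of $\Delta_{jk}$, an elementary form can be written as
$$
\frac{dt}{2\pi i\,t}\wedge\alpha+\alpha',
$$
where $\alpha,\alpha'$ are smooth and $t$ is $g_{jk}$ times a smooth nowhere-zero function. Its usual (Leray) *residue* is the restriction $\alpha|_{\Delta_{jk}}$.

The residue is independent of the choices, and hence additive. Rescaling $t$ changes $dt/t$ by a smooth form. And if $(dt/t)\wedge\alpha$ is smooth, then $dt\wedge\alpha=0$ at the points of $\Delta_{jk}$, which forces $\alpha|_{\Delta_{jk}}=0$.

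**Lemma 3.** *With all integrals absolutely convergent,*
$$
\int_{\partial\overline C}\Omega^w_\Gamma=\sum_{j<k}\int_{\Delta_{jk}}\operatorname{Res}\Omega^w_\Gamma.\tag{8}
$$

Here the restriction to a face is the ordinary one. It is defined off the poles, which have codimension two in that face.

*Proof.* We follow the usual proof of the Cauchy–Pompeiu formula. For an elementary form (7), apply Stokes' theorem in its chart to the region where $|t_e|\ge\varepsilon$ for all $e\in F$. Then let $\varepsilon\to0$.

The coefficients of $d\eta=\pm\theta_F\wedge d\beta$ and of $\eta|_{\partial\overline C}$ are $O\big(\prod_{e\in F}|t_e|^{-1}\big)$. So dominated convergence applies to their integrals.

The remaining boundary pieces are the tubes $t_e=\varepsilon e^{i\phi}$, one for each $e\in F$. On such a tube
$$
\eta=\frac{d\phi}{2\pi}\wedge\alpha,\qquad\alpha=\pm\,\theta_{F\setminus e}\wedge\beta .
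$$
The coefficients of $\alpha$ are $O\big(\prod_{e'\in F\setminus e}|t_{e'}|^{-1}\big)$, uniformly in $\varepsilon$. The circle is oriented clockwise. By dominated convergence, the integral over the tube tends to $-\int_{\{t_e=0\}}\alpha$.

If no edge of $F$ joins $j$ and $k$, then $\eta$ is smooth near $\Delta_{jk}$ and has zero residue there. Therefore
$$
\int_Cd\eta=\int_{\partial\overline C}\eta-\sum_{j<k}\int_{\Delta_{jk}}\operatorname{Res}\eta .
$$
Sum over the elementary forms, and use $d\Omega^w_\Gamma=0$ off the poles. ∎

We now evaluate the terms of (8).

**Type I faces.** By (3) and (K2), every $g_e$ depends only on the second factor of the face. So $\Omega^w_\Gamma$ restricts to a top-degree form pulled back from a manifold of smaller dimension. It is therefore zero.

**Type II faces.** Suppose an edge $(j,k)$ has $j\in S$ and $k\notin S$. Then $b=0$ in (3), so $g_{jk}=1$ on the face, and the contribution is zero.

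Otherwise (3) and (K2) give, on the face $\Phi$,
$$
\Omega^w_\Gamma|_\Phi=\pm\,\Omega^{w'}_{\Gamma_S}\wedge\Omega^{w''}_{\Gamma/S}.
$$
The sign is that of the edge shuffle, and $w'$ and $w''$ list the $w_j$ with $j\in S$ and $j\notin S$ respectively. This form vanishes unless both factors have top degree. By Fubini's theorem and (2), applied to each factor, the face contributes $\epsilon_\Phi\varpi_{\Gamma_S}\varpi_{\Gamma/S}$.

**Residues.** Using $R_w$, we may compute with $\Omega_\Gamma$ along the diagonal $z_j=z_k$. There are three cases.

* No edge joins $j$ and $k$. Then the residue is zero.

* Exactly one edge $e$ joins them. Moving $\omega_e$ to the front shows that the residue is $(-1)^{\nu(e)-1}\Omega_{\Gamma/e}$. Its integral is $(-1)^{\nu(e)-1}\varpi_{\Gamma/e}$.

* Both edges occur. Then
$$
\omega_{jk}\wedge\omega_{kj}=\omega_{jk}\wedge\frac{d\log(f_{kj}/f_{jk})}{2\pi i},
\qquad \frac{f_{kj}}{f_{jk}}=\frac{z_k-\bar z_j}{\bar z_k-z_j}.
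$$
The last function is smooth and equals $-1$ on the diagonal. So the residue is zero.

Thus (8) is exactly (Q).

**Proof of (b).** The weights have the symmetries and normalization required in (K3) by their definition, and we have proved (Q). When $n=1$, every edge ends at a ground point, so $|f_e|=1$ and $\omega_e=d\arg f_e/2\pi$. Hence $\mathcal U_1$ agrees with the first component of Kontsevich's morphism, which is the Hochschild–Kostant–Rosenberg quasi-isomorphism. ∎

*Example.* Take $n=2$, $m=0$ and the single edge $(1,2)$. Then $\overline C$ is Kontsevich's "eye", and $\omega_{12}$ is singular along its whole inner circle. After the substitution, $g_{12}$ is a nonzero constant on that circle, and the pole is one interior point. One eyelid contributes $1$ to (8), the other contributes $0$, and the residue is $1$.

## 5. Globalization

**Proof of (c).** As in [K1] and [ARTW], we reduce to an integral over one point. In every graph that can contribute to the expressions in (c), we have $n\ge2$, and vertex $1$ has exactly one outgoing edge and at most one incoming edge. We show that such graphs have weight zero.

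Fix $z_2=i$ and write $z=z_1$. If vertex $1$ has no incoming edge, only one factor of $\Omega_\Gamma$ involves $dz$ or $d\bar z$. The top-degree form $\Omega_\Gamma$ then vanishes.

Otherwise, let the incoming edge start at $u\in\mathbb H$ and the outgoing edge end at $v\in\mathbb H\cup\mathbb R$, where possibly $u=v$. By (a) and Fubini's theorem, it suffices to show that
$$
\int_{z\in\mathbb H}d\log\frac{u-z}{\bar u-z}\wedge d\log\frac{z-v}{\bar z-v}=0
$$
whenever this integral converges absolutely.

The function $t=(u-z)/(\bar u-z)$ maps $\mathbb H$ biholomorphically onto the unit disc. Since $\bar v\notin\mathbb H$, we have $d\log(z-\bar v)=h(t)\,dt$ with $h$ holomorphic on the disc. The integrand is therefore
$$
-\,\frac{\overline{h(t)}}{t}\,dt\wedge d\bar t .
$$
On each circle centred at $0$, the function $\overline{h(t)}/t$ has only strictly negative Fourier modes. Its mean is zero, so the integral vanishes. ∎

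This completes the proof of the theorem.

## 6. Complement: smoothness in top degree

Lemma 2 also gives [ARTW, Theorem 2], a statement about the original integrand. As in [ARTW], we contract a top-degree form with suitable vector fields. We use one more standard property of $\overline C$: the modulus and the phase of each $f_{jk}$ are smooth on it. This holds because, in corner coordinates, $f_{jk}$ is a monomial in the scale parameters times a smooth nowhere-zero function.

**Proposition.** *If $|E|=N$, then $\Omega_\Gamma$ extends smoothly to $\overline C$.*

*Proof.* Apply (5) at a point $p$ with $w=(i,\dots,i)$, so that $\zeta_j=z_j$. For each non-root vertex $j$ of $Z$, with root $r$, consider the vector field $V_j=y_r\,\partial/\partial\bar z_j$. It is invariant under dilations and real translations, so it descends to $C$.

By (6), $V_jt_e=0$ and $V_js_e$ is constant. Also $V_jf_e=(y_r/y_j)\,\partial g_e/\partial\bar w_j$ is smooth near $p$. Each $\beta_F$ is a constant times a product of forms $d\log s_e$ with $e\in Z\setminus F$ and $d\log f_e$ with $e\notin Z$. So all its iterated contractions with the $V_j$ are smooth near $p$.

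The matrix $(V_j\bar t_e)$, with $e\in F$, is the incidence matrix of $F$ with the rows of the roots deleted. It has rank $|F|$, since each tree of $F$ contains at most one root. Hence there are constant linear combinations $W_e$ of the $V_j$ with $W_e\bar t_{e'}=\delta_{ee'}$ for $e,e'\in F$.

Any top-degree form $\eta$ satisfies $\eta=d\bar t_e\wedge\iota_{W_e}\eta$. Applying this for every $e\in F$ gives
$$
\theta_F\wedge\beta_F=\pm\bigwedge_{e\in F}\frac{dt_e\wedge d\bar t_e}{2\pi i\,t_e}\ \wedge\ \Big(\prod_{e\in F}\iota_{W_e}\Big)\beta_F .
$$
Finally, for $t=\rho e^{i\phi}$ we have $dt\wedge d\bar t/t=-2i\,e^{-i\phi}\,d\rho\wedge d\phi$. The modulus and phase of $t_e=s_ef_e$ are smooth near $p$, so every factor on the right is smooth. ∎
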